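\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\TMF}{\operatorname{TMF}}

\title{On the divided $\beta$-family of $Q(\ell)$ for all $\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every pair of distinct primes $p$ and $\ell$, we decide whether Behrens' spectrum $Q(\ell)$ reproduces the $p$-primary divided $\beta$-family exactly, and we find the exponent of the discrepancy. At $p=2$ this exponent is $2^{\nu_2(\ell-1)-1}$, so the family is reproduced precisely when $\ell\equiv 3 \bmod 4$. At odd $p$ it is reproduced precisely when $\ell$ topologically generates $\ZZ_p^\times$. We also compute the full $2$-primary divided $\beta$-family of $Q(5)$, and with it that of $Q(\ell)$ for all $\ell\equiv 5\bmod 8$.
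\end{abstract}

\maketitle

\tableofcontents

Fix distinct primes $p$ and $\ell$. In \cite{Beh06}, Behrens assembled $\TMF$, $\TMF_0(\ell)$ and the $\ell$-isogenies of elliptic curves into a $p$-local ring spectrum $Q(\ell)$, intended as a model for part of the $K(2)$-local sphere. A basic test of this model is whether it reproduces the divided $\beta$-family, which was computed by Miller, Ravenel and Wilson \cite{MRW} for odd $p$ and by Shimomura \cite{Shi} for $p=2$. In algebraic terms, one asks whether the unit of $Q(\ell)$ induces an isomorphism
$$ \eta_\ell\colon \Ext^{0,*}(M_0^2BP_*)\longrightarrow H^{0,*}(M_0^2C^*_{tot}(Q(\ell))). $$

When $p$ is odd and $\ell$ topologically generates $\ZZ_p^\times$, the $\ell$-power quasi-isogenies of a supersingular curve are dense in the Morava stabilizer group \cite{BL}. This forces $\eta_\ell$ to be an isomorphism, as Behrens showed for $p\ge5$ in \cite{Beh09}. At $p=2$ density always fails. Nevertheless, Behrens and Ormsby \cite{BO} proved that $\eta_3$ is an isomorphism, extending a mod $2$ computation of Mahowald and Rezk \cite{MR}. They also computed the mod $2$ version of the target of $\eta_5$, and found that $\eta_5$ is not surjective. Together with \cite{BL}, their results give an isomorphism for $\ell\equiv3\bmod 8$ and rule one out for $\ell\equiv 1\bmod 4$. They do not cover $\ell\equiv7\bmod 8$, and they do not measure the failure when it occurs.

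We settle both questions at all primes. The map $\eta_\ell$ is injective, and at $p=2$ its cokernel has exponent exactly $2^{\nu_2(\ell-1)-1}$. In particular $\eta_\ell$ is an isomorphism for every $\ell\equiv3\bmod4$, although for these $\ell$ the closure of the quasi-isogenies can have arbitrarily large index in the stabilizer group. At odd primes we also determine the exponent, and find that the density hypothesis is necessary. The classes which realize these exponents come from the poles of the Eisenstein series $E_2$ at supersingular points.

The paper is organized as follows. Section~\ref{sec:Q} states the results, translates them into statements about the stabilizer group, constructs the Eisenstein classes, and treats odd primes. Section~\ref{sec:polar} gives a basis for the polar parts of $2$-adic modular forms and records the effect of isogenies of degree $3$ and $5$. Section~\ref{sec:three} treats $\ell\equiv3\bmod4$. The argument there does not use the theorems of Shimomura or of Behrens and Ormsby. Section~\ref{sec:one} computes the target of $\eta_5$, whose shape is governed by the binary digits of the weight, and deduces the exponent for all remaining $\ell$.

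For $p=2$ and $\ell\equiv1\bmod 8$ we determine the number of cyclic summands of the target in each degree, and the exponent of the cokernel, but not the order of each summand. At odd primes we determine only the exponent.

Our use of powers of $\Delta$ as representatives follows \cite{BO}; see \cite{Lar,Ono} for $p\ge5$. The mod $2$ case of the computation in Section~\ref{sec:three} parallels a differential found by Beaudry \cite{Bea} for the subgroup of norm $\pm1$. Determinant twists of $Q(\ell)$, which are implicit in \S\ref{subsec:odd}, were studied by Xu \cite{Xu}. We assume familiarity with the moduli of elliptic curves and with $p$-adic modular forms as in \cite{Katz}.

\section{$Q(\ell)$-spectra and the stabilizer group}\label{sec:Q}

\subsection{Definitions}

Let $\mM$ be the moduli stack of smooth elliptic curves over $\ZZ_{(p)}$, with its line bundle $\omega$ of invariant differentials. Let $f,q\colon\mM_0(\ell)\to\mM$ send an $\ell$-isogeny to its source and its target. Pullback of differentials gives maps $f^*,q^*$ on modular forms. On $q$-expansions in weight $t$, they send $F(q)$ to $F(q)$ and to $\ell^tF(q^\ell)$.

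The complex $C^*_{tot}(Q(\ell))$ of \cite[\S3.2]{BO} computes the Adams--Novikov $E_2$-term of $Q(\ell)$, and $M_0^2$ denotes the functor $v_2^{-1}(-)/(p^\infty,v_1^\infty)$. We need only the cohomology in degree zero. Write
$$ P_t=H^0(\mM;\omega^{t}/(p^\infty,v_1^\infty)) $$
for the group of \emph{polar parts} of weight $t$. Then \cite[\S4.3]{BO}
$$ H_t(\ell):=H^{0,2t}(M_0^2C^*_{tot}(Q(\ell)))=\{y\in P_t : q^*y=f^*y,\ \ell^ty=y\}. $$
The corresponding group for $M_1^1=v_2^{-1}(-)/(p,v_1^\infty)$ is the $p$-torsion subgroup $H_t(\ell)[p]$. We put $H_t(S)=\Ext^{0,2t}_{BP_*BP}(BP_*,M_0^2BP_*)$.

\subsection{Statement of results}

The exponent of a graded group means the least positive integer which kills it in all degrees.

\begin{thm}\label{thm:main}
The map $\eta_\ell\colon H_*(S)\to H_*(\ell)$ is injective.
\begin{enumerate}
\item If $p=2$, its cokernel has exponent $2^{\nu_2(\ell-1)-1}$.
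\item If $p$ is odd and $\ell$ is a primitive root mod $p$, its cokernel has exponent $p^{\nu_p(\ell^{p-1}-1)-1}$.
\item If $p$ is odd and $\ell$ is not a primitive root mod $p$, its cokernel has elements of arbitrarily large order.
\end{enumerate}
Thus $\eta_\ell$ is an isomorphism if and only if $p=2$ and $\ell\equiv3\bmod4$, or $p$ is odd and $\ell$ topologically generates $\ZZ_p^\times$.
\end{thm}

In the next two theorems $p=2$ and $\nu=\nu_2$, with $\nu(0)=\infty$.

\begin{thm}\label{thm:mod2}
If $\ell\equiv1\bmod4$, then $H_t(\ell)[2]=H_t(5)[2]$ for all $t$. If $t$ is odd, then $H_t(\ell)=H_t(\ell)[2]$.
\end{thm}

The group $H_*(5)[2]$ was found in \cite{BO}, and is listed in \S\ref{subsec:mod2}. For $r\ge0$ put $t_r=\lfloor t/2^r\rfloor$.

\begin{thm}\label{thm:Q5}
If $\ell\equiv5\bmod8$ and $t$ is even, then
$$ H_t(\ell)\cong H'_t\oplus\bigoplus_r\ZZ/2^{i_r}, $$
where $r\ge0$ ranges over the integers for which $12$ divides $2^r(t_r+2)$. The group $H'_t$ is $\ZZ/4$ for $t\equiv2\bmod12$, is $\ZZ/2$ for $t\equiv4,8\bmod12$, and is zero otherwise. For $t_r$ odd,
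$$ i_r=\begin{cases}2,& t_{r-1}\text{ odd and }t_r\not\equiv3\bmod8,\\ 1,&\text{otherwise,}\end{cases} $$
and for $t_r$ even,
$$ i_r=\begin{cases}\min(\nu(t_r+2)+2,\ \nu(t)+2),& r\ge3\text{ and }t_{r-3}\equiv7\bmod8,\\ \min(\nu(t_r+2)+1,\ \nu(t)+2),&\text{otherwise.}\end{cases} $$
\end{thm}

Proposition~\ref{prop:Q5} describes the elements of this group explicitly.

\subsection{Reduction to invariants}

Fix a supersingular curve $C$ over $\bar\FF_p$, and let $W=W(\bar\FF_p)$. Let $W[[u_1]]$ be the universal deformation ring of $C$, and let $u$ generate $\omega$ over it, with $v_1\equiv u_1u^{p-1}\bmod p$. The stabilizer group $G=(\End(C)\otimes\ZZ_p)^\times$ acts on $W[[u_1]][u^{\pm1}]$, on the $p$-completion of its $u_1$-localization, and on the discrete modules
$$ L_t=W[[u_1]]u^t/(p^\infty,u_1^\infty). $$
We use the action by pullback, so a central element $a\in\ZZ_p^\times$ acts on $L_t$ by $a^t$. Let $N\colon G\to\ZZ_p^\times$ be the reduced norm, and put
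$$ G^1=\ker N,\qquad G_\ell=N^{-1}(\overline{\ell^{\ZZ}}). $$

We use two facts from \cite{BL}. First, any two supersingular curves are joined by an isogeny of degree $\ell^k$ for all large $k$. Second, the norm one elements of $\End(C)[1/\ell]^\times$ are dense in $G^1$, for every $p$ and $\ell$. It follows that $\End(C)[1/\ell]^\times$ is dense in $G_\ell$. The next proposition is essentially due to Behrens \cite{Beh09}.

\begin{prop}\label{prop:inv}
We have $W\otimes H_t(S)=L_t^G$ and $W\otimes H_t(\ell)=L_t^{G_\ell}$, and $\eta_\ell$ corresponds to the inclusion.
\end{prop}

\begin{proof}
The first identification is Morava's change of rings theorem \cite{Mor}. The sheaf defining $P_t$ is supported at the supersingular points. An element of $W\otimes P_t$ is therefore a family $(y_{C'})$, compatible with isomorphisms, in which $y_{C'}$ lies in the module $L_t$ attached to the supersingular curve $C'$.

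The equation $q^*y=f^*y$ says that this family is compatible with isogenies of degree $\ell$. It is then compatible with all isogenies of $\ell$-power degree, so $\ell^ty=y$ is automatic. By the first fact above, such families correspond to the elements $y_C$ fixed by $\End(C)[1/\ell]^\times$. Since $L_t$ is discrete, these are the elements fixed by $G_\ell$.
\end{proof}

As $W$ is faithfully flat over $\ZZ_p$, the map $\eta_\ell$ is injective, and its cokernel has the same exponent as $L_*^{G_\ell}/L_*^G$.

\subsection{The polar part of $E_2$}

\begin{prop}\label{prop:E2}
The module $L_2$ contains a subgroup $\Pi\cong\QQ_p/\ZZ_p$ on which each $g\in G$ acts by $N(g)$.
\end{prop}

\begin{proof}
For every $p$, the series $E_2=1-24\sum_{n\ge1}\sum_{d\mid n}d\,q^n$ is a $p$-adic modular form of weight $2$ and level $1$ \cite[Appendix 2]{Katz}. Let $\Pi_k\in P_2$ be the polar part of $E_2/p^k$, so that $p\Pi_{k+1}=\Pi_k$. If all the $\Pi_k$ vanished, $E_2$ would extend over the supersingular points modulo every $p^k$. It would then be a nonzero holomorphic modular form of weight $2$ and level $1$ over $\ZZ_p$, and there is none. So the $\Pi_k$ generate a copy of $\QQ_p/\ZZ_p$.

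For any prime $\ell\ne p$, the form $q^*E_2-\ell f^*E_2$ has $q$-expansion $\ell(\ell E_2(q^\ell)-E_2(q))$. This is a classical integral form on $\Gamma_0(\ell)$. By the $q$-expansion principle, $q^*\Pi_k=\ell f^*\Pi_k$. Hence every isogeny of degree prime to $p$ between supersingular curves pulls $\Pi_k$ back to its degree times $\Pi_k$. In particular the component of $\Pi_k$ at $C$ has the same order as $\Pi_k$. The endomorphisms of $C$ of degree prime to $p$ are dense in $G$, and the result follows.
\end{proof}

\subsection{Odd primes}\label{subsec:odd}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and (3)]
Let $\tau\colon G\to\mu_{p-1}$ be the Teichm\"uller component of $N$, and put $b=u^{p+1}$. Then $gb\equiv\tau(g)b\bmod(p,u_1)$. For any $y\in L_t$ and $i\ge0$, it follows that
\begin{equation}\label{eq:twist}
g(b^{ip^n}y)=\tau(g)^ib^{ip^n}\,gy\qquad\text{for all $g\in G$ and $n\gg0$,}
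\end{equation}
because the finite orbit of $y$ is killed by a power of $(p,u_1)$. Multiplication by $b$ preserves the order of an element.

Suppose that $\ell$ has order $i<p-1$ modulo $p$. Apply \eqref{eq:twist} to the invariant $y=1/(p^kv_1^{p^{k-1}})$. We obtain an element of order $p^k$ on which $G$ acts by $\tau^i$. It is fixed by $G_\ell$, and none of its nonzero multiples is fixed by $G$. This proves (3).

Now let $\ell$ be a primitive root, and put $\alpha=\nu_p(\ell^{p-1}-1)$, so that $\overline{\ell^\ZZ}=\mu_{p-1}\times(1+p^\alpha\ZZ_p)$. Apply \eqref{eq:twist} with $i=p-2$ to an element of $\Pi$ of order $p^\alpha$. We obtain an element of order $p^\alpha$ on which $G$ acts by $N\tau^{-1}$. It is fixed by $G_\ell$ and has order $p^{\alpha-1}$ in the cokernel.

Conversely, any $y\in L_t^{G_\ell}$ is fixed by the central element $1+p^\alpha$, so it is killed by $(1+p^\alpha)^t-1$. Hence $p^{\alpha-1}y$ is killed by $(1+p)^t-1$, which means that it is fixed by the central element $1+p$. This element and $G_\ell$ generate $G$, which proves (2).
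\end{proof}

\section{Polar parts at the prime $2$}\label{sec:polar}

From now on $p=2$. The curve $C$ is the only supersingular curve, so $W\otimes P_t=L_t^{\Aut(C)}$, and we regard $P_t$ as a subgroup of $L_t$.

\subsection{Level $1$}

We use Strickland's coordinates \cite[\S2]{Bea}, in which our $u$ is the inverse of Beaudry's. The universal deformation has Weierstrass coefficients
$$ a_1=3u_1u,\qquad a_3=(u_1^3-1)u^3,\qquad a_2=a_4=a_6=0. $$
The group $\Aut(C)$ is generated by $\rho$ and $\iota$. The element $\rho$ multiplies $u_1^{-j}u^t$ by $\zeta^{t+j}$, for a primitive cube root of unity $\zeta$, and
\begin{equation}\label{eq:iota}
\iota(u_1)=\frac{u_1+2}{u_1-1},\qquad \iota(u)=\frac{(u_1-1)u}{\sqrt{-3}}.
\end{equation}
If a nonzero $y\in L_t$ has a pole of order $j$ in $u_1$, we say that it has \emph{position} $t+j$. A sum of nonzero elements with distinct positions is nonzero.

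Put $k(j)=1$ for $j$ odd and $k(j)=\nu(j)+2$ for $j$ even. Define forms of weight $-j$ on the ordinary locus by
$$ A_j=\begin{cases}c_4^{-j/4},& j\equiv0\bmod4,\\ -c_6c_4^{-(j+6)/4},& j\equiv2\bmod4,\\ v_1^{-j}\ \ (\text{defined mod }2),& j\text{ odd.}\end{cases} $$
With $\theta=a_3/a_1^3$ we have $c_4=a_1^4(1-24\theta)$ and $c_6=-a_1^6(1-36\theta+216\theta^2)$. For even $j\ne0$ the binomial theorem gives integers $\gamma,\gamma'$, with $\gamma$ odd, such that
\begin{equation}\label{eq:Aj}
a_1^jA_j\equiv1+2^{k(j)-1}\gamma\theta+2^{k(j)}\gamma'\theta^2\mod 2^{k(j)+1}.
\end{equation}

Fix the weight $t$. For $w\in12\ZZ$ we always write
$$ s=w/12,\qquad j=w-t,\qquad n=\nu(w),\qquad e_w=\Delta^sA_j. $$
If $w>t$, then $\frac12e_w\in P_t$ has position $w$. If $w=t-2$, then \eqref{eq:Aj} shows that $\frac14e_w=0$ and that $\frac18e_w$ has a simple pole. It follows that $\frac18e_{t-2}$ is the image of $v_2^{(t+1)/3}/2v_1\in H_t(S)$.

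Let $P'_t\subset H_t(S)$ be the group of order $2$ generated by $v_2^{(t+2)/3}/2v_1^2$ if $t\equiv4\bmod12$, and by $v_2^{(t+1)/3}/2v_1$ if $t\equiv5,8\bmod12$. Otherwise let $P'_t=0$.

\begin{lemma}\label{lem:basis}
Every $y\in P_t$ is uniquely a finite sum
$$ y=y'+\sum_w x_we_w,\qquad y'\in P'_t, $$
over the $w\in12\ZZ$ with $w>t$ or $w=t-2$. For $t$ even, $x_w\in\QQ/\ZZ_{(2)}$, and $x_{t-2}$ is taken modulo $\frac14$. For $t$ odd, $x_w\in\{0,\frac12\}$.
\end{lemma}

\begin{proof}
Let $y\in L_t[2]$ be fixed by $\rho$, so that its monomials have positions divisible by $3$. After subtracting $W$-multiples of the invariants $\frac12e_w$, we may assume that none of these positions is divisible by $12$. By \eqref{eq:iota}, $\iota$ multiplies a monomial of order $2$ and position $m$ by $(1+u_1)^m$.

So if $y$ has position $m$, then $(\iota-1)y$ has position $m-1$ for $m$ odd and $m-2$ for $m\equiv6\bmod12$. It vanishes exactly when this number is at most $t$. This has two consequences. The listed elements of order $2$ form a basis of $P_t[2]$. Also, every nonzero element of $(\iota-1)L_t[2]^\rho$ has position $2$, $4$ or $8$ modulo $12$.

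For odd $t$ we are done, since $-1\in\Aut(C)$ acts by $-1$. For even $t$, the multiples of the $e_w$ form a divisible subgroup, which splits off. It remains to see that the generator of $P'_t$ is not divisible by $2$ in $P_t$. Up to a unit, this generator is $\frac12u_1^{-2}u^t$ for $t\equiv4$, and $\frac12u_1^{-1}u^t$ for $t\equiv8\bmod 12$. Modulo $4$ we have
$$ \iota(u_1^{-i}u^t)\equiv u_1^{-i}u^t(u_1-1)^{t+i}(1-2i/u_1). $$
Hence $(\iota-1)(\frac14u_1^{-2}u^t)=\frac12u_1^{-1}u^t$ in the first case, and $(\iota-1)(\frac14u_1^{-1}u^t)=\frac12u_1^{-2}u^t$ in the second. These have positions $5$ and $10$ modulo $12$, so no $\rho$-invariant correction of order $2$ can cancel them.
\end{proof}

\subsection{The formulas for levels $3$ and $5$}

Let $\pi\in\End(C)$ have degree $3$ and kernel generated by the point $(0,0)$, and let $\sigma\in\End(C)$ have degree $5$. On forms of level $1$ they act by $q^*$. The formulas of Mahowald and Rezk \cite{MR}, recalled in \cite[\S3.3]{BO}, give
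\begin{equation}\label{eq:pi}
\begin{gathered}
\pi c_4=c_4+240a_1a_3,\qquad \pi c_6=c_6+504a_1^3a_3+6048a_3^2,\\
\pi\Delta=a_3(a_1^3-27a_3)^3=\Big(\frac{27}{u_1^3-1}\Big)^2\Delta.
\end{gathered}
\end{equation}

The ring of modular forms for $\Gamma_1(5)$ is $\ZZ[1/5,X,Y,\Delta^{-1}]$, where $X,Y$ are units of weight $1$ and $X+Y\equiv v_1\bmod 2$ \cite[\S2.1]{BO}. Put
$$ b_2=X^2+Y^2,\qquad\delta=X^2Y^2,\qquad z=\frac{X^2-Y^2}{XY}-12. $$
Then $b_2^2=\delta(z^2+24z+148)$. Modulo $2$ we have $z\equiv v_1^2/XY$, which is a unit times $u_1^2$. In this notation the formulas of \cite[\S3.4]{BO} become
\begin{equation}\label{eq:sigma}
\begin{aligned}
f^*c_4&=\delta(z^2+12z+16), & q^*c_4&=f^*c_4+240\,\delta(z+14),\\
f^*c_6&=-b_2\delta(z^2+6z+4), & q^*c_6&=f^*c_6+504\,b_2\delta(z+32),\\
f^*\Delta&=\delta^3(1+z), & q^*\Delta&=\delta^3(1+z)^5.
\end{aligned}
\end{equation}
The last line follows from the others and $1728\Delta=c_4^3-c_6^2$. There is only one supersingular point of level $5$, so $H_t(5)$ is the kernel of
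$$ D=q^*-f^*=\sigma-1\colon P_t\longrightarrow L_t. $$

\section{Detection of the $\beta$-family for $\ell\equiv3\bmod4$}\label{sec:three}

\subsection{Estimates}

Let $\mathcal G\subset G$ consist of the operators $a\pi$ and $a\pi\sigma$ with $a\in\ZZ_2^\times$. Their norms $3a^2$ and $15a^2$ are exactly the units congruent to $3$ modulo $4$. We will show that all elements of $\mathcal G$ have the same fixed points in $P_t$.

\begin{lemma}\label{lem:g}
Let $g\in\mathcal G$.
\begin{enumerate}
\item We have $g\Delta=h^2\Delta$, where $h\equiv1+u_1^3\bmod(2,u_1^4)$ and $h^2\equiv1\bmod(8,u_1^2)$.
\item If $w\ne0$, $1\le k\le n$ and $d=3\cdot2^{n-k}$, then $h^{2s}\equiv1+2^{k-1}u_1^d\bmod(2^k,u_1^{d+1})$.
\item For even $j\ne0$ we have $gA_j/A_j\equiv1+2^{k(j)}\beta_j\bmod2^{k(j)+1}$, where $\beta_j$ has a pole of order exactly $3$ modulo $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that the class of $F^{2^{k-1}}$ modulo $2^k$ depends only on the class of $F$ modulo $2$. By \eqref{eq:pi} and \eqref{eq:sigma} we may take $h=27a^6/(u_1^3-1)$, multiplied by $(1+\pi z)^2$ if $g=a\pi\sigma$. Since $\pi z\in(2,u_1^2)$, this gives (1). For (2), note that $h^{2s/2^{k-1}}\equiv1+u_1^d\bmod(2,u_1^{d+1})$, and raise this to the power $2^{k-1}$.

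For (3), consider the factors by which $\pi$, $\sigma$ and $a$ multiply $c_4$ modulo $32$ and $c_6$ modulo $16$. They have the form $1+16\beta$ and $1+8\beta$ respectively. Modulo $2$, we have $\beta=\theta$ for $\pi$, $\beta=1/z$ for $\sigma$, and $\beta$ constant for $a$. The pole orders are $3$, $2$ and $0$, and $G$ preserves pole orders modulo $2$. This proves (3) for $c_4$ and $c_6$, and the general case follows by taking powers and products.
\end{proof}

\subsection{Computation of the fixed points}

Put $\kappa(w)=3$ if $j=\pm2$. Otherwise let $\kappa(w)$ be the largest $k$ with $1\le k\le k(j)$ and $j\le3\cdot2^{n-k}$, or $0$ if there is no such $k$.

\begin{prop}\label{prop:three}
An element $y'+\sum x_we_w$ of $P_t$ is fixed by $g\in\mathcal G$ if and only if $2^{\kappa(w)}x_w=0$ for all $w$.
\end{prop}

\begin{proof}
Write $\kappa=\kappa(w)$. We claim that $2^{-\kappa}e_w$ is fixed by $g$. We also claim that $(g-1)(2^{-\kappa-1}e_w)$, whenever it is defined, is nonzero with position
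\begin{equation}\label{eq:pos}
w+3\quad\text{if }\kappa=k(j),\qquad\qquad w-3\cdot2^{n-\kappa-1}\quad\text{if }\kappa<k(j).
\end{equation}

For $k\le k(j)$, Lemma~\ref{lem:g}(3) gives $(g-1)(2^{-k}e_w)=2^{-k}e_w(h^{2s}-1)$. This vanishes if $w=0$. In general, \eqref{eq:Aj} shows that up to a unit it equals
$$ 2^{-k}u_1^{-j}(h^{2s}-1), $$
plus a multiple of $\frac12u_1^{-j-3}(h^{2s}-1)$ when $k=k(j)\ge3$.

Suppose first that $1\le k\le n<\infty$. By Lemma~\ref{lem:g}(2), the displayed expression has lowest term $\frac12u_1^{3\cdot2^{n-k}-j}$. The additional term is divisible by $u_1^{3\cdot2^{n-1}-3-j}$, which is a higher power of $u_1$. The sum therefore vanishes if $j\le3\cdot2^{n-k}$, and has position $w-3\cdot2^{n-k}$ otherwise.

For $j\ne\pm2$ we have $\kappa<n$, so this proves the first claim and the second case of \eqref{eq:pos}. For $j=\pm2$ and $k=3$, both terms vanish, because $h^2\equiv1$ modulo $(8,u_1^2)$ and modulo $(2,u_1^6)$.

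Finally let $j$ be even and $k=k(j)+1$. Then
$$ (g-1)(2^{-k}e_w)=\tfrac12\beta_jh^{2s}e_w+2^{-k}e_w(h^{2s}-1). $$
The first term has position $w+3$. The second has pole order at most $j$ by \eqref{eq:Aj}, since $h^{2s}-1$ is divisible by $u_1^3$ modulo $4$ and by $u_1^6$ modulo $2$. This completes the proof of the claims.

The positions \eqref{eq:pos} are distinct for distinct $w$. Indeed, $w+3$ is $3$ modulo $12$. For $r<n$, the number $w-3\cdot2^r$ has valuation $r$, so it determines $w$; and it is $9$ modulo $12$ when it is odd.

Now suppose that $y$ is fixed and that $2^{\kappa(w)}x_w\ne0$ for some $w$. After multiplying $y$ by a power of $2$, we may assume in addition that $2^{\kappa(w)+1}x_w=0$ for all $w$. Then $(g-1)y$ is a nonempty sum of elements with the distinct positions \eqref{eq:pos}, a contradiction.
\end{proof}

\begin{cor}\label{cor:three}
If $y\in P_t$ is fixed by $G^1$ and by one element of $\mathcal G$, then $y\in H_t(S)$. In particular $\eta_\ell$ is an isomorphism for $\ell\equiv3\bmod4$.
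\end{cor}

\begin{proof}
By Proposition~\ref{prop:three}, $y$ is fixed by all of $\mathcal G$, and $N(\mathcal G)$ generates $\ZZ_2^\times$. If $\ell\equiv3\bmod4$, then $G_\ell$ contains $G^1$ and an element of $\mathcal G$ of norm $\ell$.
\end{proof}

\begin{rmk}
There is only one supersingular point of level $3$, so the fixed points of $\pi$ are $H_t(3)=H_t(S)$. Proposition~\ref{prop:three} thus recovers Shimomura's list, with $\Delta$ in place of $v_2^4$.
\end{rmk}

\section{The $\beta$-family for $\ell\equiv1\bmod4$}\label{sec:one}

If $\ell\equiv1\bmod4$, then $G^1\subset G_\ell\subset G_5$, and $G_\ell=G_5$ when $\ell\equiv5\bmod8$. So $H_t(5)\subset H_t(\ell)$, with equality in the latter case.

\subsection{Computation of $H^{0,*}(M_1^1C^*_{tot}(Q(\ell)))$}\label{subsec:mod2}

Call a multiple $w>t$ of $12$ \emph{principal} if $j\le2^{n+1}$, and \emph{auxiliary} otherwise.

\begin{proof}[Proof of Theorem~\ref{thm:mod2}]
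We show that $H_t(\ell)[2]$ is spanned by $P'_t$, by $\frac18e_{t-2}$ when $t\equiv2\bmod12$, and by the $\frac12e_w$ with $w$ principal. The first two lie in $H_t(S)$. The others lie in $H_t(5)$, because $\sigma\Delta/\Delta\equiv1\bmod(2,u_1^8)$.

Conversely, let $y\in H_t(\ell)[2]$. Since $G^1$ is normal in $G$, the element $\pi y$ is fixed by $\iota$. From \eqref{eq:iota} and \eqref{eq:pi} we find $\iota\pi\Delta=(u_1-1)^8\,\pi\Delta/81$. Hence
$$ (\iota-1)\pi(\tfrac12e_w)=\big((1+u_1)^{8s}-1\big)\,\pi(\tfrac12e_w). $$
This vanishes for principal $w$, and has position $w-2^{n+1}$ for auxiliary $w$. These positions are distinct, so no auxiliary $w$ occurs in $y$. The statement about odd $t$ follows from Lemma~\ref{lem:basis}.
\end{proof}

\subsection{Expansions at level $5$}

From now on $t$ is even. Put
$$ \mu=\begin{cases}\delta^{t/4},&t\equiv0\bmod4,\\ b_2\delta^{(t-2)/4}/(z+2),&t\equiv2\bmod4,\end{cases}\qquad\qquad [m]=\mu z^{(t-m)/2}\quad(m\text{ even}). $$
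We consider expressions $\mu F$, where $F=\sum F_iz^i$ is a Laurent series with coefficients of bounded order in $\QQ/\ZZ_{(2)}$. The \emph{support} of $\mu F$ is the set of $m>t$ for which $[m]$ has nonzero coefficient.

For $t\equiv2\bmod4$, put
$$ \phi(\mu F)=2\sum_{i\ge0}(-2)^iF_i. $$
This is twice the coefficient of $z^{-1}$ in $F/(z+2)$. For $t\equiv0\bmod4$, put $\phi=0$.

\begin{lemma}\label{lem:zero}
The class of $\mu F$ in $L_t$ is zero if and only if its support is empty and $\phi(\mu F)=0$.
\end{lemma}

\begin{proof}
For $t\equiv0\bmod4$ this holds because $\frac12z^{-i}$ has pole order $2i$. For $t\equiv2\bmod4$, note that $\frac12b_2z^{-i}$ has pole order $2i-2$. Moreover $b_2/z\equiv XY+2XY^3/v_1^2\bmod4$, so that
$$ \tfrac14b_2z^{-1}+\tfrac12b_2z^{-2}=\tfrac12XY^2/v_1 $$
has pole order $1$. Let $\Lambda$ be the group generated by the power series and $\frac12z^{-1}$. Then multiplication by $b_2$ kills $\Lambda$, and is injective on the elements of order $2$ in the quotient by $\Lambda$. So its kernel is exactly $\Lambda$. Finally, $F/(z+2)\in\Lambda$ if and only if $F$ is a power series with $2F(-2)=0$.
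\end{proof}

Let $w>t$ and $2^{k(j)}x=0$. By \eqref{eq:sigma} we have $q^*A_j\equiv f^*A_j\bmod2^{k(j)}$. Using also $(z+2)(z^2+6z+4)\equiv z^3\bmod8$, we obtain
\begin{equation}\label{eq:De}
f^*(xe_w)=x[w](1+z)^sU,\qquad D(xe_w)=x[w](1+z)^s\big((1+z)^{4s}-1\big)U.
\end{equation}
Here $U$ is a power of $1+12z^{-1}+16z^{-2}$, hence a power series in $4/z$ with constant term $1$. In particular $D(xe_0)=0$.

\begin{lemma}\label{lem:lead}
Let $w>t$ be nonzero, let $x$ have order $2^k$ with $1\le k\le\min(n+1,k(j))$, and put $d=2^{n+1-k}$. Then
$$ D(xe_w)=[w](1+z)^s\big(\tfrac12z^d+O(z^{2d})\big). $$
\end{lemma}

\begin{proof}
The coefficient $\binom{4s}{i}=\frac{4s}{i}\binom{4s-1}{i-1}$ has valuation at least $n-\nu(i)$, with equality for $i\le2^n$. For $0<i<2d$ this valuation is $k-1$ if $i=d$, and at least $k$ otherwise.

The remaining terms in \eqref{eq:De} are multiples of $\binom{4s}{i}z^i(4/z)^c$ with $c\ge1$. If $i-c<2d$, then $i<2^{c+1}d$, so $\nu(i)\le\nu(d)+c$. Such a term has valuation at least $k-1+c\ge k$.
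\end{proof}

\begin{lemma}\label{lem:minus2}
Let $t\equiv2\bmod12$. Then $D(\frac1{16}e_{t-2})=0$. The class $D(\frac1{32}e_{t-2})$ has support $\{t+2\}$, and $\phi$ is nonzero on it. Also $\phi(f^*(\frac18e_{t-2}))\ne0$.
\end{lemma}

\begin{proof}
Dividing the formulas \eqref{eq:sigma} gives, modulo $32$,
$$ f^*A_{-2}\equiv b_2(1-6z^{-1}-4z^{-2}+16z^{-3}),\qquad q^*A_{-2}\equiv f^*A_{-2}+24b_2z^{-1}. $$
The first formula proves the last assertion. Next,
$$ De_{t-2}=\delta^{3s}(1+z)^s\Big(\big((1+z)^{4s}-1\big)q^*A_{-2}+q^*A_{-2}-f^*A_{-2}\Big), $$
and $(1+z)^{4s}-1$ lies in the ideal $(4z,2z^2,z^4)$. Modulo $32$ this is therefore $b_2\delta^{3s}(8\gamma z^{-1}+O(1))$ with $\gamma$ odd. The other assertions follow.
\end{proof}

\subsection{Computation of $H^{0,*}(M_0^2C^*_{tot}(Q(5)))$}

For principal $w$, define $r\le n$ by $2^r<j\le2^{r+1}$. Then $w$ equals $w_r:=2^r(t_r+2)$. Conversely, every $w_r$ divisible by $12$ is principal. For these $r$ we have $t_r\equiv1\bmod3$, and we put
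$$ m_r=2^r(t_r+1),\qquad k_r=\nu(t_r+2)+2=n-r+2,\qquad K=\nu(t)+2. $$
If $t_r$ is odd, then $n=r\ge2$ and $k_r=2$. If $r=0$, then $K=3<k_0$.

The \emph{type} of a nonzero integer $m$ is the class of $m/2^{\nu(m)}$ modulo $3$. For auxiliary $w$, put $m(w)=w-2^{n+1}$. This gives a bijection from the auxiliary $w$ to the multiples $m>t$ of $4$ of type $1$. Call $m>t$ \emph{near} if $m-t\le2^{\nu(m)}$, and \emph{far} otherwise.

\begin{lemma}\label{lem:support}
Let $x$ have order $2^k$, and assume $k\le K$. The support of $D(xe_w)$ is as follows.
\begin{enumerate}
\item[(a)] If $w=w_r$ and $k<k_r$, it is empty.
\item[(b)] If $w=w_r$ and $k=k_r$, it consists of $m_r$, together with $m_r-2^{r-1}$ if $t_r$ is odd and $t_{r-1}$ is even. Both are near and have coefficient $\frac12$. The first has type $1$ or $2$, and the second has type $0$.
\item[(c)] If $w=w_r$, $r\ge2$ and $k=k_r+1$, its largest element is $m_r+2^{r-1}$. This is far and has type $2$.
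\item[(d)] If $w$ is auxiliary and $k=1$, its largest element is $m(w)$, of type $1$. If $m(w)$ is near, the only other possible element is $m(w)-2^{n-1}$, which is also near and of type $1$.
\item[(e)] If $w$ is auxiliary, $m(w)$ is near and $k=2$, its largest far element is $m(w)+2^{n-1}$, of type $0$.
\end{enumerate}
In (a), (b) and (d) we have $\phi(D(xe_w))=0$.
\end{lemma}

\begin{proof}
We first check that $k\le k(j)$. This is clear for auxiliary $w$, and also when $\nu(j)\ge\nu(t)$. Otherwise $w=w_r$ and $\nu(j)=n$. This forces $j=2^{r+1}$ and $n=r+1$, so $k\le k_r+1=4\le k(j)$. Thus Lemma~\ref{lem:lead} applies whenever $w\neq0$, and for $w=0$ there is nothing to prove.

Multiplication by $z^i$ lowers the index $m$ by $2i$, and $(1+z)^s\equiv1+z^{2^{n-2}}\bmod(2,z^{2^{n-1}})$. In case (a) we have $2d\ge2^{r+1}\ge j$, so the support is empty. In case (b), $2d=2^r$ and $w-4d\le t$. The factor $(1+z)^s$ contributes only when $n=r$, and $m_r-2^{r-1}>t$ exactly when $t_{r-1}$ is even. In case (c), $2d=2^{r-1}$. The types are read off from $m_r\pm2^{r-1}=2^{r-1}(2t_r+2\pm1)$.

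In case (d), $2d=2^{n+1}$, and $m(w)-2^n\le t$ if $m(w)$ is near. In case (e), $2d=2^n$. The part of the support above $m(w)$ is then $\{m(w)+2^n,\ m(w)+2^{n-1}\}$, and the first of these is near while the second is far.

It remains to treat $\phi$, so let $t\equiv2\bmod4$ and write $D(xe_w)=\mu F$. Then $8F=0$, and $\mu\cdot2F=D(2xe_w)$. In case (d) we have $2F=0$. In cases (a) and (b), we may assume $2x\ne0$ and $w\neq0$, and apply Lemma~\ref{lem:lead} to $2x$. We have $d>j/2$. For $r\ge1$ this is because $d\ge2^r$ and $j/2\le 2^r$ is odd. For $r=0$ it is because $d\ge2$. Hence $2F=cz+O(z^2)$ with $2c=0$, and so $2F(-2)=0$.
\end{proof}

The far integers singled out in (c), (d) and (e) have different types, and each determines $w$. This gives the following principle.
\begin{itemize}
\item[$(*)$] If a sum of such terms, over distinct $w$, has no far integer in its support, then it contains no term of kind (c) or (e), and no term of kind (d) with $m(w)$ far.
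\end{itemize}

\begin{prop}\label{prop:Q5}
Let $y=y'+\sum x_we_w\in P_t$. Put $\varepsilon_r=1$ if $x_{w_r}$ has order $2^{k_r}$, and $\varepsilon_r=0$ otherwise. Then $y\in H_t(5)$ if and only if the following conditions hold.
\begin{enumerate}
\item We have $2^{\min(k_r,K)}x_{w_r}=0$ for all $r$, and $16x_{t-2}=0$ if $t\equiv 2\bmod 12$.
\item If $t_r$ is odd and $t_{r-1}$ is even, then $\varepsilon_r=0$.
\item For each $m$ of type $2$, the sum $\sum_{m_r=m}\varepsilon_r$ is even.
\item For each auxiliary $w$, we have $x_w=\frac12\sum_{m_r=m(w)}\varepsilon_r$.
\end{enumerate}
Moreover, for such $y$, the equality $\varepsilon_r=1$ implies that $r\ge2$ and $t_{r-1}$ is odd.
\end{prop}

\begin{proof}
Let $V$ be the group of $y$ which satisfy (1) and whose auxiliary coefficients are killed by $2$.

\emph{Step 1: the kernel of $D$ on $V$.} For $y\in V$ we have $\phi(Dy)=0$, by Lemmas~\ref{lem:minus2} and~\ref{lem:support}. So $Dy=0$ if and only if its support is empty. By $(*)$, we may assume that $x_w=0$ whenever $m(w)$ is far. The coefficients at integers of type $0$ then give condition (2), and those at integers of type $2$ give condition (3).

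If $m_r$ has type $1$, then $t_r$ is odd, and so $\nu(m_r)\ge r+1\ge3$. Thus $m_r=m(w)$ for an auxiliary $w$ with $m(w)-2^{n-1}\le t$. By Lemma~\ref{lem:support}(d), $D(\frac12e_w)$ has support $\{m_r\}$. Hence the values in (4) cancel all coefficients of type $1$. No other values do so, since the $m(w)$ are distinct.

We now prove the last assertion. If $t_r$ is odd, it follows from (2). If $t_r$ is even and $\varepsilon_r=1$, then $m_r$ has type $2$ and valuation $r$, so (3) provides $r'<r$ with $m_{r'}=m_r$. Then $t\ge m_r-2^{r'}$, so $t_{r-1}$ is odd. As $t$ is even, $r\ge2$.

\emph{Step 2: $H_t(5)\subset V$.} Let $y\in H_t(5)$. By induction on its order, we may assume $2y\in V$. Since $5^ty=y$, we have $2^Ky=0$.

Apply Step 1 to $2y$. It shows that $x_{w_r}$ has order at most $2^{k_r+1}$, with equality only if $r\ge2$. It also shows that an auxiliary $x_w$ has order at most $4$, with equality only if $m(w)$ is near. Finally $32x_{t-2}=0$. So each term of $Dy$ is described by Lemma~\ref{lem:minus2} or Lemma~\ref{lem:support}.

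Since $t+2$ is near, $(*)$ excludes the terms of kinds (c) and (e). Then $\phi$ vanishes on every term except possibly $D(x_{t-2}e_{t-2})$. Lemma~\ref{lem:minus2} now gives $16x_{t-2}=0$, so $y\in V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Q5}]
The summand $H'_t$ is generated by $P'_t$ and, when $t\equiv2\bmod 12$, by $\frac1{16}e_{t-2}$. The auxiliary coefficients are determined by the principal ones. So it remains to find the group of tuples $(x_{w_r})$ satisfying (1)--(3).

An index $r$ with $t_r$ odd and $t_{r-1}$ even contributes $\ZZ/2$, and drops out of (3). An index with $t_r$ and $t_{r-1}$ both odd contributes $\ZZ/4$ if $m_r$ has type $1$. In that case $\nu(t_r+1)$ is odd, so $t_r\not\equiv3\bmod8$.

We group the remaining indices by the value $m=m_r$, which has type $2$. Such a group contains $r_0=\nu(m)$, for which $t_{r_0}$ is even. Its other members are the $r=r_0-2,r_0-4,\dots$ for which the binary digits of $t$ in places $r-1,\dots,r_0-1$ are all $1$.

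If there are no other members, then (3) says $\varepsilon_{r_0}=0$, and we obtain a cyclic group of order $2^{\min(k_{r_0}-1,K)}$. Other members exist exactly when $r_0\ge3$ and $t_{r_0-3}\equiv7\bmod8$. In that case $r_0-2$ is the only member with $t_r\equiv3\bmod8$, and we solve (3) for $\varepsilon_{r_0-2}$. We obtain $\ZZ/2^{\min(k_{r_0},K)}$ for $r_0$, a copy of $\ZZ/2$ for $r_0-2$, and a copy of $\ZZ/4$ for each further member.
\end{proof}

\begin{cor}\label{cor:twice}
We have $2H_*(5)\subset H_*(S)$.
\end{cor}

\begin{proof}
Odd weights are killed by $2$, so let $t$ be even and $y\in H_t(5)$. By Corollary~\ref{cor:three}, it suffices to check that $2y$ satisfies the condition of Proposition~\ref{prop:three}. Its auxiliary coefficients vanish, and $8\cdot2x_{t-2}=0$.

Suppose that $2x_{w_r}$ has order $2^k>1$. Then $k\le k(j)$, as in the proof of Lemma~\ref{lem:support}, and $k\le n-r+1$. If $k\le n-r$, then $j\le2^{r+1}\le3\cdot2^{n-k}$. If $k=n-r+1$, then $\varepsilon_r=1$, so $t_{r-1}$ is odd and $j\le3\cdot2^{r-1}=3\cdot2^{n-k}$. In both cases $k\le\kappa(w_r)$.
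\end{proof}

\begin{rmk}
In weight $6$ we have $H_6(S)=\ZZ/2$, while $H_6(5)=\ZZ/4$ is generated by $\frac14e_{12}+\frac12e_{24}$. Up to sign, this element has $q$-expansion $F/4$ with $F=\Delta+2\Delta^2$. The resulting congruence is
$$ F(q)-F(q^5)\equiv q+2q^2-4q^3-28q^4+25q^5-\cdots\mod4, $$
where the right side is the newform of weight $6$ and level $5$.
\end{rmk}

\subsection{The exponent of the cokernel}

\begin{lemma}\label{lem:anti}
If $t$ is even and $\lambda\in1+4\ZZ_2$, then the kernel of $\sigma+\lambda$ on $W\otimes P_t$ is killed by $2$.
\end{lemma}

\begin{proof}
The map $q^*+\lambda f^*$ is defined over $\ZZ_2$, so by flatness it suffices to consider $P_t$. If the lemma fails, some $y\in P_t$ of order $4$ satisfies
$$ Dy+f^*(2y)=0. $$
Then $2y\in H_t(5)[2]$. By \S\ref{subsec:mod2}, $y$ lies in the group $V$ of the proof of Proposition~\ref{prop:Q5}, so $\phi(Dy)=0$. By \eqref{eq:De} we have $f^*(\frac12e_w)=\frac12[w](1+z)^s$, on which $\phi$ vanishes. Lemma~\ref{lem:minus2} therefore shows that $e_{t-2}$ does not occur in $2y$. So $2y$ is a nonempty sum of elements $\frac12e_{w_r}$.

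If $t_r$ is even, the support of $f^*(\frac12e_{w_r})$ lies in $\{w_r,m_r\}$, and both of these are near. If $t_r$ is odd, its largest element is $w_r$, which is far and has type $0$. The only far contributions to $Dy$ come from auxiliary terms, whose largest elements are distinct and have type $1$. Comparing largest far elements, we see that no $r$ with $t_r$ odd occurs in $2y$, and that $x_w=0$ whenever $m(w)$ is far.

Now every $x_{w_r}$ has order less than $2^{k_r}$. By Lemma~\ref{lem:support}(a) and (d), the support of $Dy$ consists of integers of type $1$. But the largest element of the support of $f^*(2y)$ is some $w_r$, which is divisible by $3$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Put $\alpha=\nu(\ell-1)$. An element of order $2^\alpha$ in the group $\Pi$ of Proposition~\ref{prop:E2} is fixed by $G_\ell$. A multiple of it is fixed by $G$ only if that multiple is killed by $2$. So the exponent is at least $2^{\alpha-1}$.

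The opposite inequality is Corollary~\ref{cor:three} for $\alpha=1$, and Corollary~\ref{cor:twice} for $\alpha=2$. Let $\alpha\ge3$ and $y\in L_t^{G_\ell}$. We may assume that $t$ is even, since otherwise $2y=0$. Put $\lambda=5^{t/2}$.

The element $\sigma^2$ has the same norm as the central element $5$, so it acts on $L_t^{G^1}$ by $\lambda^2$. Thus $(\sigma-\lambda)y$ lies in $L_t^{G^1}\subset W\otimes P_t$ and is killed by $\sigma+\lambda$. By Lemma~\ref{lem:anti},
$$ 2(\sigma-\lambda)y=0. $$
Write $\ell=a^2$ with $\nu(a-1)=\alpha-1$. The central element $a$ lies in $G_\ell$, so $(a^t-1)y=0$. Both $a^t-1$ and $2^{\alpha-2}(\lambda-1)$ have valuation $\alpha-1+\nu(t)$. Hence
$$ 2^{\alpha-2}(\lambda-1)y=0. $$
The two displayed equations show that $2^{\alpha-2}y$ is fixed by $\sigma$, and so by $G_5$. By Corollary~\ref{cor:twice}, $2^{\alpha-1}y$ is fixed by $G$.
\end{proof}

\end{document}
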